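\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\wf}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Forced waves at low viscosity]{Forced waves at low viscosity:\\ asymptotics uniform in time}
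\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced equation $(i\p_t-P+i\nu Q)u=f$, where $P$ is a zero order Hamiltonian with an escape function and $Q$ is a second order viscosity. We give estimates with optimal powers that hold for all times and all $\nu\in[0,1]$, and we compute the leading term of the solution in $L^2$. This shows that the transition from the inviscid regime to the steady state takes place exactly at $t\sim\nu^{-1/3}$. On Morse--Smale surfaces we find the energy law at this scale; it can oscillate in $\log\nu$. We also allow the forcing frequency to be an eigenvalue.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
In the model of Colin de Verdi\`ere and Saint-Raymond \cite{CS}, internal waves are governed by a self-adjoint pseudo-differential operator $P$ of order zero. Periodic forcing drives the energy to higher and higher frequencies along an attractor of the classical flow \cite{CS,CdV,DZ}. Viscosity eventually stops this cascade. With the forcing frequency normalized to $0$, the viscous problem is
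\begin{equation}\label{eq:ivp}
(i\p_t-P_\nu)u_\nu=f,\qquad u_\nu(0)=0,\qquad P_\nu:=P-i\nu Q .
\end{equation}

Frantz and Wrochna \cite{FW} studied \eqref{eq:ivp} when $0$ is not an eigenvalue of $P$. They wrote $u_\nu(t)=-P_\nu^{-1}f+b_\nu(t)+e_\nu(t)$, with $\|b_\nu(t)\|\le C\|f\|_1$ and
\[
\|e_\nu(t)\|_{-1/2-}\le Ct^{-\delta_2}\|f\|\quad\text{for } t\sim\nu^{-1/3-\delta_1},
\]
where $\delta_1>0$ is arbitrary and $\delta_2>0$ depends on it. For spectrally localized $f$ they also showed that $u_\nu(t)-u_0(t)\to0$ in $H^{-1/2-}$, uniformly for $t>\nu^{-1/3-\delta_1}$. These statements concern times beyond the expected viscous scale $\nu^{-1/3}$, and a topology too weak to detect the energy. Our aim is to describe $u_\nu(t)$ in $L^2$ for every pair $(t,\nu)$.

\subsection{Setting and main results}
Let $M$ be a closed manifold of dimension $n\ge2$ with a smooth density. We write $\bra\cdot,\cdot\ket$ for the $L^2$ product, linear in the first argument, and $\|\cdot\|$, $\|\cdot\|_s$ for the norms of $L^2$ and $H^s$.

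\begin{assumption}\label{hyp}
\begin{enumerate}
\item $P=P^*\in\Psi^0(M)$, and its principal symbol $p$ is homogeneous of degree $0$.
\item There is a real $a\in C^\infty(T^*M\setminus0)$, homogeneous of degree $1$, with $H_pa>0$ on $p^{-1}(0)$.
\item $Q=Q^*\in\Psi^2(M)$ is elliptic, positive and invertible, with principal symbol $q$.
\end{enumerate}
\end{assumption}

By \cite[\S3]{CdV}, condition (2) is equivalent to the simple structure condition assumed in \cite{FW}. We fix $f\in C^\infty(M)$. When $0\notin\operatorname{sp}_{\rm pp}(P)$ we put
\[
u_{\nu,\infty}=-P_\nu^{-1}f,\qquad u_{0,\infty}=-(P-i0)^{-1}f,\qquad \fm=2\Im\bra f,u_{0,\infty}\ket\ge0 .
\]
Thus $\fm/2\pi$ is the density at $0$ of the spectral measure of $f$. We call $f$ \emph{spectrally localized} if $f\in\Ran\one_{[-\delta/4,\delta/4]}(P)$, where the small number $\delta>0$ depends only on $P$. Constants never depend on $t$ or $\nu$. They may depend on $f$, except in terms where $\|f\|$ is displayed.

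\begin{theorem}\label{thm:1}
Assume Hypothesis \ref{hyp} and $0\notin\operatorname{sp}_{\rm pp}(P)$. For $0\le\nu\le1$ and $t\ge0$ we have $u_\nu(t)=u_{\nu,\infty}+b_\nu(t)+e_\nu(t)$, where $\|b_\nu(t)\|\le C\|f\|$ and the following hold for every $N$.
\begin{enumerate}
\item For $s>\frac12$, \ $\|e_\nu(t)\|_{-s}\le C\bra t\ket^{1/2-s}\bra\nu t^3\ket^{-N}$.
\item For $\nu>0$, \ $\|e_\nu(t)\|\le\min\big(C\nu^{-1/6},\,C\nu^{-1/3}\|f\|\big)\bra\nu t^3\ket^{-N}$.
\item With $w_\nu=u_\nu-b_\nu$,
\[
\sup_{t\ge0}\|w_\nu(t)-w_0(t)\|_{-s}\le
\begin{cases}C\nu^{(2s-1)/6},&\frac12<s<\frac72,\\ C\nu,&s>\frac72.\end{cases}
\]
If $f$ is spectrally localized, the same bound holds for $u_\nu-u_0$.
\end{enumerate}
If $\fm>0$, the powers $t^{1/2-s}$, $\nu^{-1/6}$ and $\nu^{(2s-1)/6}$ are optimal.
\end{theorem}

For $t\ge\nu^{-1/3-\delta_1}$, part (2) gives $e_\nu(t)=O(t^{-\infty})\|f\|$ in $L^2$, so the theorem contains the results of \cite{FW} quoted above. The last assertion of (3) needs some restriction on $f$. Indeed, if $f$ is an eigenfunction with nonzero eigenvalue, then $u_0(t)$ oscillates forever, while $u_\nu(t)$ converges.

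Next we identify the leading term. Let $\Lambda^+\subset p^{-1}(0)$ be the union of the trajectories $z(s)$, $s>0$, of $H_p$ that issue from the zero section at $s=0$. This is the cone over the attractor \cite[\S3]{CdV}. On it we define the age and the accumulated damping,
\[
\tau_0(z(s))=s,\qquad\theta_0(z(s))=\int_0^sq(z(r))\,dr .
\]
Fix $\zeta\in C^\infty(\rr;[0,1])$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$, and write $S^d_*=S^d_{7/8,1/8}(T^*M)$.

\begin{theorem}\label{thm:2}
Under the assumptions of Theorem \ref{thm:1}, there are $\gamma>0$ and symbols $\tau\in S^1_*$, $\theta\in S_*^3$, independent of $f,t,\nu$, with the following properties. We have $\tau\asymp\bra\xi\ket$ and $\theta\asymp\bra\xi\ket^3$, and $\tau/\tau_0,\theta/\theta_0\to1$ at infinity in $\Lambda^+$. Put $\zeta_t=\zeta\big((\tau-t)/t^{1-4\gamma}\big)$ and $\zeta_\infty=1$. Then
\begin{equation}\label{eq:profile}
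\big\|u_\nu(t)-\Op(\zeta_te^{-\nu\theta})u_{0,\infty}\big\|\le CT^{1/2-\gamma},\qquad T:=\min(t,\nu^{-1/3}),
\end{equation}
for all $0\le\nu\le1$ and $1\le t\le\infty$ with $T<\infty$. Here $u_\nu(\infty)=u_{\nu,\infty}$.
\end{theorem}

The error in \eqref{eq:profile} is smaller by a power than the natural size $T^{1/2}$ of $u_\nu(t)$. We have not optimized $\gamma$.

\begin{corollary}\label{cor}
There are $0<c_-\le c_+$ with the following property. Fix $\sigma\in(0,\infty)$ and let $t=\sigma\nu^{-1/3}$, $\nu\to0+$. Then the limit points of
\[
\nu^{1/3}\|u_\nu(t)\|^2,\qquad\nu^{1/3}\|u_\nu(t)-u_0(t)\|^2,\qquad\nu^{1/3}\|u_\nu(t)-u_{\nu,\infty}\|^2
\]
are respectively of the form
\[
\fm\int_0^\sigma e^{-2cx^3}dx,\qquad\fm\int_0^\sigma(1-e^{-cx^3})^2dx,\qquad\fm\int_\sigma^\infty e^{-2cx^3}dx
\]
with $c\in[c_-,c_+]$. The steady dissipation rate is $2\nu\bra Qu_{\nu,\infty},u_{\nu,\infty}\ket=\fm+O(\nu)$.
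\end{corollary}

So if $\fm>0$, the solution leaves the inviscid regime and approaches the steady state on the same scale $t\sim\nu^{-1/3}$. In the setting of \cite{CS,DZ} we can say more. In particular, the limits in Corollary \ref{cor} need not exist in the steady state.

\begin{theorem}\label{thm:3}
Assume in addition that $n=2$, that $P,Q$ are classical, and that the flow induced by $|\xi|H_p$ on $p^{-1}(0)/\rr_+$ is Morse--Smale without fixed points.
\begin{enumerate}
\item There is a positive elliptic symbol $\Theta\in S^3_{1,0}$ such that
\[
\sup_{t\ge0}\big\|u_\nu(t)-\Op(e^{-\nu\Theta})u_0(t)\big\|\le C,\qquad0\le\nu\le1 .
\]
If $f$ is spectrally localized, the bound is $C_\varepsilon\nu^{1/6-\varepsilon}$ for every $\varepsilon>0$.
\item There is a measure $\mu$ of mass $\fm$ on the set $Z$ of trajectories in $\Lambda^+$ such that, for $t=\sigma\nu^{-1/3}$ with $\sigma\in(0,\infty]$ fixed,
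\[
\|u_\nu(t)\|^2=\int_Z\int_0^te^{-2\nu\theta_0(z(s))}\,ds\,d\mu(z)+o(\nu^{-1/3}).
\]
\item Up to $o(1)$, $\nu^{1/3}\|u_{\nu,\infty}\|^2$ is a finite sum of periodic functions of $\log\nu$. It converges for every $f\in C^\infty(M)$ if and only if $q/\tau_0^2$ is constant on each component of $\Lambda^+$.
\end{enumerate}
\end{theorem}

Finally we remove the spectral assumption. The space $\Ker P$ is finite dimensional and consists of smooth functions (see \S\ref{ss:prelim}). Let $\Pi$ be the orthogonal projection onto it, and let $Q_0=\Pi Q|_{\Ker P}$. The operator $\widetilde P=P+\Pi$ is injective, so Theorems \ref{thm:1} and \ref{thm:2} apply to it.

\begin{theorem}\label{thm:4}
Assume only Hypothesis \ref{hyp}. Let $\widetilde u_\nu$ solve \eqref{eq:ivp} with $(P,f)$ replaced by $(\widetilde P,f-\Pi f)$, and let $\phi_\nu(t)=-i\int_0^te^{-\nu sQ_0}\Pi f\,ds$. Then for $0<\nu\le1$ and $t\ge0$,
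\[
\big\|u_\nu(t)-\phi_\nu(t)-\widetilde u_\nu(t)-i\nu\widetilde P_\nu^{-1}(1-\Pi)Q\phi_\nu(t)\big\|\le C .
\]
\end{theorem}

Thus an eigenvalue introduces a second time scale $\nu^{-1}$. On this scale the resonant mode saturates, and feeds the attractor through the viscosity.

\subsection{Bibliographical remarks}
The closest work is \cite{FW}, where the viscosity was incorporated into radial estimates and the uniform limiting absorption principle in $H^{-1/2-}$ was obtained. Section \ref{s:2} follows that strategy, which builds on \cite{DZ} and \cite[Appendix E]{DZbook}. Our endpoint norms are those of Agmon--H\"ormander \cite{AH}. Radial estimates in such norms, without viscosity, are due to Wang \cite{W1}. Treating powers of the resolvent through an outgoing condition is in the spirit of \cite{JMP}. The inviscid law $\|u_0(t)\|^2\sim ct$ is in \cite{CS,CdV}. The Lagrangian solutions used in Section \ref{s:5} are of the kind constructed in \cite{CS,W2}.

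In the analytic category, Galkowski--Zworski \cite{GZ} relate the eigenvalues of $P_\nu$ to resonances, and J\'ez\'equel--Wang \cite{JW} prove uniform solvability of the stationary problem in planar domains. Conjugate operators were used for enhanced dissipation of shear flows in \cite{GNRS}. Formal asymptotics for the steady self-similar layer of width $\nu^{1/3}$, with a dissipation rate independent of $\nu$, were given by Ogilvie \cite{Og}. The heuristic of damping accumulated along rays appears in \cite{HBDM}. Theorem \ref{thm:2} is a rigorous, time-dependent form of this picture for the present model.

\subsection{Structure of proofs}
Section \ref{s:2} bounds all powers of the resolvent in endpoint norms, uniformly in $\nu$. In Section \ref{s:3} we localize in the frequency dual to time, which commutes with $P_\nu$, and prove Theorem \ref{thm:1}. In Section \ref{s:4} we solve $H_p\tau=1$ and $H_p\theta=q$ approximately and prove Theorem \ref{thm:2} and Corollary \ref{cor}. Theorems \ref{thm:3} and \ref{thm:4} are proved in Sections \ref{s:5} and \ref{s:6}. Appendix \ref{app} lists the facts we use from pseudo-differential calculus.

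\section{Radial estimates uniform in the viscosity}\label{s:2}

\subsection{Preliminaries}\label{ss:prelim}
Throughout, $h=\nu^{1/3}$ and $R_\nu(\omega)=(P_\nu-\omega)^{-1}$. We have $\bra Qu,u\ket\asymp\|u\|_1^2$ and $\|e^{-itP_\nu}\|\le e^{-c\nu t}$ for $t\ge0$. For $\nu>0$ and real $\omega$, ellipticity shows that $R_\nu(\omega)$ preserves $C^\infty(M)$.

After multiplying $a$ and the Riemannian norm $|\xi|$ by constants, we may assume that $|H_p|\xi||\le\frac15$ everywhere and that $H_pa\ge2$ on $\{|p|\le3\delta\}$, for some $\delta\in(0,\frac12)$. Let $\beta=a/|\xi|$. On $\{|p|\le3\delta\}$ we then have
\begin{equation}\label{eq:mono}
H_p(5|\xi|-a)\le-1,\qquad\text{and}\qquad|\xi|H_p\beta\ge1\ \text{ where }|\beta|\le5 .
\end{equation}
Near $0$ the operator $P$ has finitely many eigenvalues, and their eigenspaces are finite dimensional subspaces of $C^\infty(M)$; see \cite[\S\S4--5]{CdV} and \cite[\S2.3]{FW}. Until Section \ref{s:6} we assume $0\notin\operatorname{sp}_{\rm pp}(P)$, and we take $\delta$ so small that $[-\delta,\delta]$ contains no eigenvalue. The outgoing cone is
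\[
\Gamma=\{|p|\le\delta,\ \beta\ge4\}.
\]

Choose $k>0$, homogeneous of degree $1$, with $k=a$ on $\{\beta\ge\frac12\}$. Choose $K=K^*\ge1$ in $\Psi^1$ with principal symbol $k$, and use the norms $\|u\|_s=\|K^su\|$. For $1\le\lambda\le\infty$ set
\[
J=J_\lambda=(1+K/\lambda)^{-1},\qquad\rho=\min(\lambda,h^{-1}).
\]
For $A\in\Psi^r$ we have $J^{-1}AJ=A+[K,A](\lambda+K)^{-1}$ and $JAJ^{-1}=A-(\lambda+K)^{-1}[K,A]$. Iterating, we find for $j\in\mathbb Z$ that
\begin{equation}\label{eq:conj}
J^jAJ^{-j}-A\ \text{ is }\ O(1):H^s\to H^{s-r+1}\ \text{ and }\ O(\lambda^{-1}):H^s\to H^{s-r}.
\end{equation}

\begin{definition}
A family of distributions $u$ is \emph{regular off} $\Gamma$ if $Bu$ is bounded in $C^\infty(M)$ for each $B\in\Psi^0$ with $\wf'(B)\cap\Gamma=\emptyset$. It is \emph{outgoing of order} $d>0$ if in addition $\|\one_{[1,\lambda]}(K)u\|\le C\lambda^d$ for $\lambda\ge1$.
\end{definition}

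By dyadic summation, the last bound is equivalent to $\|J^mu\|\le C\lambda^d$ for any given integer $m>d$. It implies boundedness in $H^{-s}$ for $s>d$. By \eqref{eq:conj}, $\|J^{m+2}Qu\|\le C\lambda^2\|J^mu\|$, so $Q$ raises the order by $2$.

For $u\in C^\infty(M)$, $\omega\in\rr$, $g=(P_\nu-\omega)u$ and symmetric $G$ we have the identity
\begin{equation}\label{eq:comm}
-\tfrac12\bra i[P,G]u,u\ket+\nu\Re\bra Qu,Gu\ket=-\Im\bra g,Gu\ket .
\end{equation}
With $G=1$ it gives
\begin{equation}\label{eq:diss}
h^2\|u\|_1^2\le Ch^{-1}|\bra g,u\ket| .
\end{equation}

\subsection{Incoming and outgoing estimates}

\begin{lemma}\label{lem:in}
Let $u\in C^\infty(M)$, $\nu\in[0,1]$ and $\omega\in[-\delta,\delta]$ vary in a family. If $u$ is bounded in some $H^{-N}$ and $g=(P_\nu-\omega)u$ is regular off $\Gamma$, then $u$ is regular off $\Gamma$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $B\in\Psi^0$ with $\wf'(B)\subset\{|p|>\delta\}$. The symbol $\alpha=\sigma_{\rm pr}(B)/(p-\omega-i\nu q)$ is bounded in $S^0$, and $\nu\alpha$ is bounded in $S^{-2}$. So $\Op(\alpha)(P_\nu-\omega)-B$ is bounded in $\Psi^{-1}$. Iterating, we get
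\begin{equation}\label{eq:ell}
\|Bu\|_s\le C(\|B'g\|_s+\|u\|_{-N})
\end{equation}
for some $B'\in\Psi^0$ with $\wf'(B')\subset\{|p|>\delta\}$.

\textbf{2.} It remains to treat the class $\mathcal B$ of operators $B\in\Psi^0$ with $\wf'(B)\subset\{\beta<4\}$. Fix $B_0\in\mathcal B$ elliptic on $\{\beta\le0\}$, and put $\mathcal N_s(B)=\|Bu\|_s+\nu^{1/2}\|Bu\|_{s+3/2}$. We claim that for each $s\in\rr$ and $B\in\mathcal B$ there is $B'\in\mathcal B$ with
\begin{equation}\label{eq:step}
\mathcal N_s(B)\le C\big(1+\mathcal N_{s-1/2}(B')+\|B_0u\|_{-1/2}\big).
\end{equation}
Take a smooth nonincreasing $\psi\ge0$, supported in $(-\infty,4)$ and equal to $1$ on $(-\infty,0]$ and near $\beta(\wf'(B))$. Take a smooth $\phi$ with $\phi'\ge0$, $\supp\phi'\subset[-1,5]$ and $\phi'=1$ on $[0,4]$. Set
\[
\alpha=\psi(\beta)e^{-\kappa\phi(\beta)}(5|\xi|-a)^{s+1/2},\qquad A=\Op(\alpha)\in\Psi^{s+1/2},
\]
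and let $B'\in\mathcal B$ be elliptic on $\supp\alpha$. By \eqref{eq:mono}, for large $\kappa$ we have $-H_p\alpha\ge c\alpha/k$ on $\{|p|\le3\delta,\ \beta\ge0\}$. If $s>-\frac12$, this holds on all of $\{|p|\le3\delta\}$. The sharp G\aa rding inequality \eqref{eq:gard} and step 1 therefore give
\[
-\tfrac12\bra i[P,A^*A]u,u\ket\ge c\|Au\|_{-1/2}^2-C\big(1+\|B'u\|_{s-1/2}^2+\|B_0u\|_{-1/2}^2\big).
\]
Here $B_0$ is needed only for $s\le-\frac12$, and then $\|B_0u\|_s\le\|B_0u\|_{-1/2}$. Since $[A,Q]\in\Psi^{s+3/2}$, we also have
\[
\Re\bra Qu,A^*Au\ket=\bra QAu,Au\ket+\Re\bra[A,Q]u,Au\ket\ge c\|Au\|_1^2-C\big(1+\|B'u\|_{s+1/2}^2\big).
\]
Finally $|\bra Ag,Au\ket|\le C\|Au\|_{-1/2}$. Insert these three bounds in \eqref{eq:comm} with $G=A^*A$. Since $A$ is elliptic on $\wf'(B)$, we obtain \eqref{eq:step}.

\textbf{3.} Iterating \eqref{eq:step} down to $s\le-N-\frac32$ gives $\mathcal N_s(B)\le C(1+\|B_0u\|_{-1/2})$ for all $s$ and $B\in\mathcal B$. Take $B=B_0$, $s=0$, and use $\|B_0u\|_{-1/2}\le\varepsilon\|B_0u\|+C_\varepsilon$. This shows that $\|B_0u\|$ is bounded, and hence so is every $\mathcal N_s(B)$.
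\end{proof}

\begin{lemma}\label{lem:out}
There is $B\in\Psi^0$ with $\wf'(B)\cap\Gamma=\emptyset$ such that, for all integers $m,N\ge1$,
\begin{equation}\label{eq:out}
\|J^mu\|^2\le C\big(\lambda|\bra g,J^{2m-1}u\ket|+\|J^mBu\|^2+(1+\nu\lambda)\|u\|_{-N}^2\big)
\end{equation}
uniformly in $u\in C^\infty(M)$, $\lambda\in[1,\infty)$, $\nu\in[0,1]$ and $\omega\in\rr$. Here $g=(P_\nu-\omega)u$.
\end{lemma}

\begin{proof}
We use \eqref{eq:comm} with $G=\lambda J^{2m-1}$, and put $v=J^mu$. Since $[P,J]=-\lambda^{-1}J[P,K]J$,
\begin{equation}\label{eq:sum}
-\bra i[P,G]u,u\ket=\sum_{j=1}^{2m-1}\bra J^{j-m}\,i[P,K]\,J^{m-j}v,v\ket .
\end{equation}
We have $H_pk\ge2$ near $\Gamma$, so we can choose $B$ with $H_pk+|\sigma_{\rm pr}(B)|^2\ge2$ everywhere. By G\aa rding's inequality and \eqref{eq:conj}, each summand is at least $\|v\|^2-C\|J^mBu\|^2-C\|v\|_{-1/2}^2$. Again by \eqref{eq:conj}, $J^mQJ^{-m}=Q+E$ with $E=O(1):H^s\to H^{s-1}$. Hence
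\[
\Re\bra Qu,Gu\ket=\Re\bra(Q+E)v,(\lambda+K)v\ket\ge\lambda\big(c\|v\|_1^2-C\|v\|_{1/2}^2\big)+c\|v\|_{3/2}^2-C\|v\|_1^2 .
\]
By interpolation the right side is at least $-C\lambda\|v\|_{-N}^2$. Likewise $\|v\|_{-1/2}^2\le\varepsilon\|v\|^2+C_\varepsilon\|v\|_{-N}^2$. As $\|v\|_{-N}\le\|u\|_{-N}$, the estimate follows.
\end{proof}

For $\nu=0$ and $m\ge N+1$, \eqref{eq:out} extends by density to $u\in H^{-N}$. If $(P-\omega)u=0$ and $\wf(u)\subset\Gamma$, letting $\lambda\to\infty$ shows that $u\in L^2$. Since there are no eigenvalues in $[-\delta,\delta]$,
\begin{equation}\label{eq:uniq}
(P-\omega)u=0,\quad\wf(u)\subset\Gamma,\quad|\omega|\le\delta\quad\Longrightarrow\quad u=0 .
\end{equation}

\subsection{Global estimates}

\begin{proposition}\label{prop:map}
Let $g\in C^\infty(M)$, $\nu\in(0,1]$ and $\omega\in[-\delta,\delta]$ vary in a family. If $g$ is bounded in $C^\infty(M)$, then $R_\nu(\omega)g$ is outgoing of order $\frac12$. If $g$ is outgoing of order $d$, then $R_\nu(\omega)g$ is outgoing of order $d+1$.
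\end{proposition}

\begin{proof}
Put $d=-\frac12$ in the first case. Let $u=R_\nu(\omega)g$, and fix integers $m>d+1$ and $N>d+2$.

Suppose first that $u$ is bounded in $H^{-N}$. It is then regular off $\Gamma$ by Lemma \ref{lem:in}. The first term on the right of \eqref{eq:out} is $O(\lambda)$ in the first case. In the second case it is at most $C\lambda\|J^{m-1}g\|\|J^mu\|\le C\lambda^{d+1}\|J^mu\|$. In both cases $\|J^mu\|\le C\lambda^{d+1}$, as required.

Suppose now that $\|u_l\|_{-N}\to\infty$ along a sequence. The preceding argument applies to $u_l/\|u_l\|_{-N}$, which is therefore bounded in $H^{1-N}$ and regular off $\Gamma$. A subsequence converges in $H^{-N}$ to some $u\ne0$ with $\wf(u)\subset\Gamma$ and $(P_\nu-\omega)u=0$, where $(\nu,\omega)$ is a limit point of the parameters. If $\nu>0$, then $u$ is smooth and we contradict \eqref{eq:diss}. If $\nu=0$, we contradict \eqref{eq:uniq}.
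\end{proof}

\begin{proposition}\label{prop:res}
For $\nu,\nu'\in(0,1]$, $|\omega|\le\delta$ and $j\ge0$,
\begin{align}
\|J^m\p_\omega^jR_\nu(\omega)f\|&\le C\rho^{j+1/2},&&m>j+\tfrac12,\quad\lambda\le\infty,\label{eq:r1}\\
\|J^m\p_\omega^j(R_\nu(\omega)-R_{\nu'}(\omega))f\|&\le C|\nu-\nu'|\lambda^{j+7/2},&&m>j+\tfrac72,\quad\lambda<\infty,\label{eq:r2}\\
\|R_\nu(\omega)\|_{L^2\to L^2}&\le Ch^{-1}.\label{eq:r3}
\end{align}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:map}, $v_j=R_\nu(\omega)^jf$ is outgoing of order $j-\frac12$ for $j\ge1$. By \eqref{eq:diss},
\[
\|v_j\|^2\le\|\one_{[1,1/h]}(K)v_j\|^2+h^2\|v_j\|_1^2\le Ch^{1-2j}+Ch^{-1}|\bra v_{j-1},v_j\ket| .
\]
Since $\bra f,v_1\ket$ is bounded, induction gives $\|v_j\|\le Ch^{1/2-j}$. Together with $\p_\omega^jR_\nu=j!\,R_\nu^{j+1}$, this proves \eqref{eq:r1}. For \eqref{eq:r2}, differentiate $R_\nu-R_{\nu'}=i(\nu-\nu')R_\nu QR_{\nu'}$ and apply Proposition \ref{prop:map} to each factor.

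For \eqref{eq:r3}, let $A=\Re\Op(a/(1+hk))$ and $u=R_\nu(\omega)g$ with $g$ smooth. Then $hA$ is bounded in $\Psi^0$, and $A-\Re\Op(a)$ is $O(h)$ in $\Psi^2$. G\aa rding's inequality and \eqref{eq:ell} give
\[
\bra i[P,A]u,u\ket\ge\|u\|^2-C\big(h\|u\|_1\|u\|+\|g\|^2+\|u\|_{-N}^2\big).
\]
By \eqref{eq:comm}, the left side is at most $Ch^{-1}\|g\|\|u\|+Ch^2\|u\|_1^2$. Using \eqref{eq:diss} we get $\|u\|\le C(h^{-1}\|g\|+\|u\|_{-N})$ for every $N$.

The operator $-P$ satisfies Hypothesis \ref{hyp} with escape function $-a$. Applying \eqref{eq:r1} to it, we see that $h^{1/2}R_\nu(\omega)^*f$ is bounded in $L^2$ for each smooth $f$. By the Banach--Steinhaus theorem, $h^{1/2}R_\nu(\omega)^*$ is uniformly bounded from some $H^N$ to $L^2$. By duality $\|u\|_{-N}\le Ch^{-1/2}\|g\|$, which completes the proof.
\end{proof}

By \eqref{eq:r2}, $R_\nu(\omega)f$ converges with all its $\omega$-derivatives as $\nu\to0+$. The limit $R_0(\omega)f$ is outgoing of order $\frac12$, and \eqref{eq:r1}, \eqref{eq:r2} persist at zero viscosity for $\lambda<\infty$. As in \cite{FW}, this limit is $(P-\omega-i0)^{-1}f$. Indeed, $e^{-itP_\nu}f\to e^{-itP}f$ boundedly for $t\ge0$, so on $(-\delta,\delta)$ both are the Fourier transform of $i\one_{t>0}e^{-itP}f$.

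\section{Multiscale estimates for the forced equation}\label{s:3}

\subsection{The decomposition}
We use the convention $\widehat v(\omega)=\int e^{it\omega}v(t)\,dt$ and extend $u_\nu$ by zero to $t<0$. Fix $\chi\in C_c^\infty((-\delta,\delta))$ equal to $1$ on $[-\delta/2,\delta/2]$, and define
\[
w_\nu=\check\chi*u_\nu,\qquad b_\nu=u_\nu-w_\nu,\qquad e_\nu=w_\nu-u_{\nu,\infty},\qquad H_\chi=\check\chi*\one_{t>0}.
\]
Since $\p_tu_\nu=-i\one_{t>0}e^{-itP_\nu}f$, the function $u_\nu$ is Lipschitz in $L^2$ with constant $\|f\|$. As $\int\check\chi=1$, this gives $\|b_\nu(t)\|\le C\|f\|$. Moreover,
\begin{equation}\label{eq:w}
\widehat{\p_tw_\nu}=-\chi R_\nu f,\qquad(i\p_t-P_\nu)w_\nu=H_\chi f,\qquad(i\p_t-P_\nu)e_\nu=(H_\chi-1)f,
\end{equation}
and $H_\chi(t)-1=O(t^{-\infty})$ as $t\to+\infty$.

By \eqref{eq:r1} with $j\le2$, $\|\p_tw_\nu(t)\|_{-3}\le C\bra t\ket^{-2}$. Hence $w_\nu$ and $u_\nu$ are bounded in $H^{-3}$, uniformly in $t\in\rr$ and $\nu$. For $t\ge0$ it follows that
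\[
\p_t\|u_\nu\|^2\le2|\bra f,u_\nu\ket|\le C,\qquad\p_t\|u_0\|_j^2\le C\|u_0\|_{j-1}\|u_0\|_j+C,
\]
where the second bound uses $[K^j,P]\in\Psi^{j-1}$. By induction on $j$, and then by Duhamel's formula for $(i\p_t-P_\nu)(u_\nu-u_0)=-i\nu Qu_0$,
\begin{equation}\label{eq:short}
\|u_\nu(t)\|\le C\bra t\ket^{1/2},\qquad\|u_0(t)\|_j\le C\bra t\ket^{j+1/2},\qquad\|u_\nu(t)-u_0(t)\|\le C\nu\bra t\ket^{7/2}.
\end{equation}
Convolving with $\check\chi$, we get the same bounds for $w_\nu$, $w_0$ and $w_\nu-w_0$.

The next lemma turns resolvent bounds into pointwise decay without any loss.

\begin{lemma}\label{lem:decay}
Let $\nu>0$ and $F\in C_c^\infty(\rr;C^\infty(M))$, with $\|J^mF^{(j)}\|\le C_0\rho^j$ for $j\le N+1$. Put $e(t)=-\int_t^\infty\check F(s)\,ds$. Then for $t\ge2\rho$,
\[
\|J^me(t)\|\le CC_0(\rho/t)^N+C\int_{t-\rho}^t\|J^m(i\p_s-P_\nu)e(s)\|\,ds,
\]
where $C$ does not depend on $F$, $\lambda$ or $\nu$.
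\end{lemma}

\begin{proof}
Let $\eta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function $\widetilde e(t)=e(t)+(1-\eta(t/\rho))F(0)$ is Schwartz and equals $e$ for $t\ge\rho$. Its Fourier transform is
\[
i\omega^{-1}\big(F(\omega)-\widehat{\eta'}(\rho\omega)F(0)\big).
\]
The bracket vanishes at $\omega=0$. So the $N$th derivative of this function, after applying $J^m$, has norm at most $CC_0\rho^{N+1}\bra\rho\omega\ket^{-1}$. By Plancherel's theorem, $\int t^{2N}\|J^m\widetilde e\|^2dt\le CC_0^2\rho^{2N+1}$. Hence there is $t'\in[t-\rho,t]$ with $\|J^me(t')\|\le CC_0(\rho/t)^N$.

By \eqref{eq:conj}, $\Im\bra J^mP_\nu J^{-m}v,v\ket\le C(\lambda^{-1}+\nu)\|v\|^2\le C\rho^{-1}\|v\|^2$. Therefore
\[
\p_s\|J^me\|\le C\rho^{-1}\|J^me\|+\|J^m(i\p_s-P_\nu)e\|,
\]
and Gronwall's lemma on $[t',t]$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
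\textbf{1.} Apply Lemma \ref{lem:decay} to $F=-\chi R_\nu f$, using \eqref{eq:r1} and \eqref{eq:w}. For $m\ge N+2$ and $t\ge2\rho$ we get
\begin{equation}\label{eq:e}
\|J^me_\nu(t)\|\le C\rho^{1/2}(1+t/\rho)^{-N}.
\end{equation}
For $0\le t\le2\rho$ the same bound follows from \eqref{eq:short} and \eqref{eq:r1}. For $\lambda<\infty$ it extends to $\nu=0$ by passing to the limit. Since $1+t/\rho\ge\max(1+ht,1+t/\lambda)$, summing over dyadic $\lambda$ gives, for large $N$,
\[
\|e_\nu(t)\|_{-s}^2\le C(1+ht)^{-N}\sum_\lambda\lambda^{1-2s}(1+t/\lambda)^{-N}\le C(1+ht)^{-N}\bra t\ket^{1-2s}.
\]
This is (1). The case $\lambda=\infty$ of \eqref{eq:e} is the first bound in (2). For the second, use \eqref{eq:r3} and take $\lambda=\infty$, $C_0=Ch^{-1}\|f\|$ in Lemma \ref{lem:decay}. When $t\le2/h$, use instead $\|u_\nu(t)\|\le t\|f\|$.

\textbf{2.} We claim that, for all $t\ge0$,
\begin{equation}\label{eq:diff}
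\|J^5(w_\nu(t)-w_0(t))\|\le C\lambda^{1/2}\min(1,\nu\lambda^3).
\end{equation}
For $\lambda\ge1/h$ this follows from \eqref{eq:e} and \eqref{eq:r1}. Let $\lambda\le1/h$. For $t\le2\lambda$ it follows from \eqref{eq:short}. For $t\ge2\lambda$, take $0<\nu'<\nu$ and apply Lemma \ref{lem:decay} with $N=0$ to $F=-\chi(R_\nu-R_{\nu'})f$. By \eqref{eq:r2} we can take $C_0=C\nu\lambda^{7/2}$. We also have
\[
(i\p_t-P_\nu)(e_\nu-e_{\nu'})=-i(\nu-\nu')Qe_{\nu'},\qquad\|J^5Qe_{\nu'}\|\le C\lambda^2\|J^3e_{\nu'}\|\le C\lambda^{5/2}.
\]
Thus $\|J^5(e_\nu-e_{\nu'})(t)\|\le C\nu\lambda^{7/2}$. By \eqref{eq:r2}, the same bound holds for $u_{\nu,\infty}-u_{\nu',\infty}$. Letting $\nu'\to0$ proves \eqref{eq:diff}, and dyadic summation gives the estimate in (3).

\textbf{3.} Let $f$ be spectrally localized. Then $f=\varphi(P)f$ for some $\varphi\in C_c^\infty((-\delta/2,\delta/2))$, and the spectral theorem gives
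\[
\widehat{b_0}(\omega)=i\omega^{-1}(1-\chi(\omega))(\omega-P)^{-1}\varphi(P)f .
\]
Commuting with $K$ shows that $e^{itP}$ grows polynomially on each $H^s$. So the norm of $\psi(P)$ on $H^s$ is controlled by finitely many Schwartz seminorms of $\psi$. Hence all derivatives of $\widehat{b_0}$ are $O(\bra\omega\ket^{-2})$ in every $H^s$, and $\|b_0(t)\|_s=O(\bra t\ket^{-\infty})$ on $\rr$. The difference $b_\nu-b_0$ tends to $0$ as $t\to-\infty$ and solves $(i\p_t-P_\nu)(b_\nu-b_0)=-i\nu Qb_0$. Therefore
\begin{equation}\label{eq:b}
\sup_t\|b_\nu(t)-b_0(t)\|\le C\nu,
\end{equation}
which completes the proof of (3).

\textbf{4.} Let $\fm>0$, and fix $m\ge\max(4,s)$, so that $\|J^mv\|\le\lambda^s\|v\|_{-s}$. By density, \eqref{eq:comm} and \eqref{eq:sum} apply to $u_{0,\infty}$ with $\nu=\omega=0$. They give $\lambda|\Im\bra f,J^{2m-1}u_{0,\infty}\ket|\le C\|J^mu_{0,\infty}\|^2$. Hence $\|J^mu_{0,\infty}\|\ge c\lambda^{1/2}$ for large $\lambda$. By \eqref{eq:r2},
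\[
\|J^mu_{\nu,\infty}\|\ge\lambda^{1/2}(c-C\nu\lambda^3).
\]
We now make three choices of $\lambda$.
\begin{itemize}
\item Take $\lambda$ a large multiple of $t$ and use $\|w_\nu(t)\|\le Ct^{1/2}$. This gives $\|e_\nu(t)\|_{-s}\ge ct^{1/2-s}$ for $1\le t\le c/h$.
\item Take $\lambda$ a small multiple of $1/h$. This gives $\|e_\nu(0)\|\ge ch^{-1/2}$ for small $h$.
\item Take $\lambda$ a large multiple of $1/h$ and use $\|u_{\nu,\infty}\|\le Ch^{-1/2}$. This gives $\|u_{\nu,\infty}-u_{0,\infty}\|_{-s}\ge ch^{s-1/2}$. The left side is the limit of $\|w_\nu(t)-w_0(t)\|_{-s}$ as $t\to\infty$.
\end{itemize}
These are the three optimality statements.\qed

\section{The leading term}\label{s:4}

In this section and the next we write $u=u_{0,\infty}$. Thus
\begin{equation}\label{eq:u}
Pu=-f,\qquad\wf(u)\subset\Gamma,\qquad\|J_\lambda u\|\le C\lambda^{1/2},\qquad u\in H^{-r}\ \text{ for }r>\tfrac12 .
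\end{equation}
The notation $\alpha\in\varkappa S_*^d$ means that $\alpha/\varkappa$ is bounded in $S^d_*$, uniformly in all parameters. We use the same notation for operators.

\subsection{Age and accumulated damping}
The attractor may be fractal, so $\tau_0$ and $\theta_0$ need not have smooth extensions. We integrate along the flow only up to a small logarithmic time.

\begin{lemma}\label{lem:symb}
For small $\epsilon>0$ there are $\tau\in S^1_{15/16,1/16}$ and $\theta\in S^3_{15/16,1/16}$, with $\tau\asymp\bra\xi\ket$ and $\theta\asymp\bra\xi\ket^3$, such that
\begin{equation}\label{eq:cohom}
H_p\tau-1\in S_*^{-\epsilon},\qquad H_p\theta-q\in S_*^{2-\epsilon}\qquad\text{in a conic neighborhood of }\Gamma .
\end{equation}
Moreover, $\tau/\tau_0,\theta/\theta_0\to1$ at infinity in $\Lambda^+$.
\end{lemma}

\begin{proof}
Let $\nabla$ refer to a dilation invariant metric on $T^*M\setminus0$. We choose $q\ge0$ with $|\nabla^jq|\le C_jk^2$ everywhere. For this we take $q$ homogeneous if $Q$ is classical, and otherwise cut it off near the zero section.

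The vector field $kH_p$ commutes with dilations, so its flow $\Phi_s$ is complete. By Gronwall's lemma, the derivatives of $\Phi_{-s}$ of order $j$ are $O(e^{\kappa js})$ for $s\ge0$, with $\kappa$ independent of $j$. By \eqref{eq:mono}, the cone $\Gamma_1=\{|p|\le3\delta,\ \beta\ge1\}$ is forward invariant. On it $k\circ\Phi_s\ge e^sk$ for $s\ge0$.

Let $\Gamma_2=\{|p|\le2\delta,\ \beta\ge2\}$. Take $\psi,\psi_1\ge0$ homogeneous of degree $0$, such that $\supp\psi\subset\Gamma_1$, $\psi=1$ on $\Gamma_2$, $\psi_1=0$ near $\Gamma$, and $\psi_1=1$ off $\Gamma_2$. Let $(v,d)$ be $(1,0)$ or $(q,2)$, and put $V_s=(k\psi v)\circ\Phi_{-s}$. On $\supp V_s$ we have $k\circ\Phi_{-s}\le e^{-s}k$, so
\begin{equation}\label{eq:V}
|\nabla^jV_s|\le C_je^{\kappa js}(e^{-s}k)^{d+1}.
\end{equation}
For large $k$ define
\begin{equation}\label{eq:I}
I=\psi_1k^{d+1}+\int_0^\infty\zeta(s-\epsilon\log k)\,V_s\,ds,
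\end{equation}
and extend $I$ to a smooth positive function on $T^*M$. Only $s\le2+\epsilon\log k$ contributes. So \eqref{eq:V} gives $I\in S^{d+1}_{15/16,1/16}$ when $\kappa\epsilon\le\frac1{16}$. The lower bound $I\ge ck^{d+1}$ comes from the first term off $\Gamma_2$, and from small $s$ on $\Gamma_2$.

We have $kH_pV_s=-\p_sV_s$. Integrating by parts, we get near $\Gamma$
\[
kH_pI=kv+(1-\epsilon H_pk)\int_0^\infty\zeta'(s-\epsilon\log k)\,V_s\,ds .
\]
By \eqref{eq:V} the last term lies in $S_*^{(d+1)(1-\epsilon)}$. This proves \eqref{eq:cohom}, with $\tau$ and $\theta$ the two functions $I$.

Along a trajectory in $\Lambda^+$, the function $a$ increases from $0$, so $\beta>0$. In fact $\beta>5$, since otherwise \eqref{eq:mono} would make $\beta$ negative in the past. Thus $\Lambda^+\subset\Gamma$. On $\Lambda^+$, a change of time variable shows that $\int_0^\infty V_s\,ds$ equals $\tau_0$, respectively $\theta_0$. By \eqref{eq:V}, this differs from $I$ by $O(k^{(d+1)(1-\epsilon)})$.
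\end{proof}

Since $\theta\asymp\bra\xi\ket^3$, we have
\begin{equation}\label{eq:exp}
e^{-\nu\theta}\in h^{-r}S_*^{-r}\quad(r\ge0),\qquad e^{-\nu\theta}-1\in h^rS_*^r\quad(0\le r\le3).
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}}
Fix $\epsilon\le\frac1{12}$ as in Lemma \ref{lem:symb}. Put $\gamma=\epsilon/12$, $r=(1+\epsilon)/2$ and $t_*=h^{-1-2\gamma}$.

\textbf{1.} Let $1\le t\le t_*$ and $L=t^{1-4\gamma}$. Then $L\le T^{1-2\gamma}$, and in particular $L\le1/h$. For $0\le s\le t$ set
\[
\alpha_s=\zeta\Big(\frac{\tau-s}L\Big)e^{-\nu\theta},\qquad A_s=\Op(\alpha_s).
\]
The derivatives of the first factor are supported where $L\le\tau\le3t$. There $\tau/L\le3t^{4\gamma}\le C\bra\xi\ket^{1/16}$, so this factor is bounded in $S^0_*$. It equals $1$ for $\tau\le L$. Together with \eqref{eq:exp}, this gives
\begin{equation}\label{eq:alpha}
\alpha_s\in S^0_*,\qquad\alpha_s-1\in L^{-r}S_*^r,\qquad\nu\alpha_s\in L^{-r}S_*^{r-3}.
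\end{equation}
Using $Pu=-f$ we compute
\[
(i\p_s-P_\nu)\big(A_su-u_\nu(s)\big)=(A_s-1)f+E_su,\qquad E_s=i\p_sA_s-[P,A_s-1]+i\nu QA_s .
\]
By \eqref{eq:alpha} and Appendix \ref{app}, $E_s-i\Op(\varrho_s)\in L^{-r}\Psi_*^{r-3/2}$, where
\[
\varrho_s=(\p_s+H_p+\nu q)\alpha_s=L^{-1}\zeta'\Big(\frac{\tau-s}L\Big)e^{-\nu\theta}(H_p\tau-1)-\nu\alpha_s(H_p\theta-q).
\]
Since $r-\frac32<-\frac12$, the remainder applied to $u$ is $O(L^{-r})$ in $L^2$. So is $(A_s-1)f$.

Split $\varrho_s$ by a fixed conic cutoff that equals $1$ near $\Gamma$ and is supported where \eqref{eq:cohom} holds. The part away from $\Gamma$ lies in $L^{-1}S_*^3$ and vanishes near $\wf(u)$, so it contributes $O(L^{-1})$. In the other part, the first term lies in $L^{-1}S_*^{-\epsilon}$ and is supported in $\bra\xi\ket\le Ct$. Hence it lies in $L^{-1}t^{1-r}S_*^{-r}$. The second term lies in $L^{-r}S_*^{r-1-\epsilon}=L^{-r}S_*^{-r}$. As $u\in H^{-r}$, we obtain
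\[
\|(A_s-1)f+E_su\|\le Ct^{4\gamma-r}=Ct^{-1}L^{1/2}.
\]
At $s=0$ we have $\alpha_0\in LS_*^{-1}$. Therefore $A_0J_L^{-1}$ is bounded on $L^2$, and $\|A_0u\|\le CL^{1/2}$ by \eqref{eq:u}. Duhamel's formula now gives
\[
\|A_tu-u_\nu(t)\|\le CL^{1/2}\le CT^{1/2-\gamma}.
\]

\textbf{2.} Let $\nu>0$ and $t_*\le t\le\infty$. By Theorem \ref{thm:1}(2), $u_\nu(t)-u_{\nu,\infty}$ is bounded in $L^2$. The symbol $(1-\zeta_t)e^{-\nu\theta}$ is supported in $h\bra\xi\ket\ge ch^{-2\gamma}$, so it is bounded in $S_*^{-1}$. Hence both terms on the left of \eqref{eq:profile} differ from their values at $t_*$ by $O(1)$ in $L^2$, and step 1 applies.\qed

\subsection{Proof of Corollary \ref{cor}}
Call a family of real symbols $\alpha_h$ \emph{admissible} if $\alpha_h\in S^0_*\cap h^{-1/2}S_*^{-1/2}$, and put $\ell_h(\alpha_h)=h\Re\bra\Op(\alpha_h)u,u\ket$. Since $u\in H^{-5/8}$, the calculus and the sharp G\aa rding inequality give, for admissible families,
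\begin{equation}\label{eq:pos}
h\|\Op(\alpha_h)u\|^2=\ell_h(\alpha_h^2)+O(h^{1/2}),\qquad\alpha_h\ge0\ \Longrightarrow\ \ell_h(\alpha_h)\ge-Ch^{1/2}.
\end{equation}
We claim that for every real Schwartz function $G$,
\begin{equation}\label{eq:flux}
\ell_h(G(h\tau))\longrightarrow\fm\int_0^\infty G(x)\,dx\qquad(h\to0).
\end{equation}
Let $G_1(x)=\int_x^\infty G$ and $A=\Op(G_1(h\tau))$. Then $G_1(h\tau)-G_1(0)\in h^{\epsilon/2}S_*^{\epsilon/2}$. Using $Pu=-f$, we get
\[
\bra i[P,A]u,u\ket=i\bra Af,u\ket-i\bra Au,f\ket\longrightarrow-G_1(0)\,\fm .
\]
On the other hand, $i[P,A]+h\Op(G(h\tau)H_p\tau)\in h^{\epsilon/2}\Psi_*^{(\epsilon-3)/2}$. By \eqref{eq:cohom}, the symbol $hG(h\tau)(H_p\tau-1)$ lies in $h^{\epsilon/2}S_*^{-1-\epsilon/2}$ near $\Gamma$, and it lies in $hS_*^1$ globally. By \eqref{eq:u} these errors contribute $o(1)$. This proves \eqref{eq:flux}.

Let $t=\sigma/h$. By Theorem \ref{thm:2}, up to $o(h^{-1/2})$ in $L^2$, the functions $u_\nu(t)$, $u_0(t)-u_\nu(t)$ and $u_{\nu,\infty}-u_\nu(t)$ equal $\Op(\alpha_h)u$ with the admissible symbols
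\[
\alpha_h=\zeta_te^{-\nu\theta},\qquad\zeta_t(1-e^{-\nu\theta}),\qquad(1-\zeta_t)e^{-\nu\theta}.
\]
Choose $c_\pm$ with $c_-\tau^3\le\theta\le c_+\tau^3$. We have $\zeta_t=1$ for $h\tau\le\sigma$, and $\zeta_t=0$ for $h\tau\ge\sigma+o(1)$. Bound $\alpha_h^2$ above and below by Schwartz functions of $h\tau$, and apply \eqref{eq:pos} and \eqref{eq:flux}. In each case the limit points lie between the values of the stated integral at $c_-$ and $c_+$. The first assertion follows by continuity in $c$.

Finally, \eqref{eq:comm} with $G=1$ gives $2\nu\bra Qu_{\nu,\infty},u_{\nu,\infty}\ket=2\Im\bra f,u_{\nu,\infty}\ket$. By \eqref{eq:r2} this equals $\fm+O(\nu)$.\qed

\section{Morse--Smale surfaces}\label{s:5}

We now prove Theorem \ref{thm:3}. For small $\delta$ and $|\omega|\le\delta$, the cones over the attracting cycles in $p^{-1}(\omega)$ form a Lagrangian submanifold $\Lambda_\omega^+$. It depends smoothly on $\omega$, and $\Lambda_0^+=\Lambda^+$. We use the following result of Dyatlov--Zworski \cite[\S4]{DZ}: $R_0(\omega)f\in I^0(M;\Lambda^+_\omega)$, uniformly in $|\omega|\le\delta$. In particular, if the principal symbol of $B\in\Psi^0$ vanishes on all the $\Lambda^+_\omega$, then $BR_0(\omega)f$ is bounded in $H^s$ for every $s<\frac12$.

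\subsection{Proof of part (1)}
On the conic hypersurface $\bigcup_\omega\Lambda_\omega^+$ define $\Theta=\int_0^\infty(kq)\circ\Phi_{-s}\,ds$. After one period of a cycle, the backward flow acts on its cone as a dilation by a factor less than $1$. So $\Theta$ is the integral over one period times the sum of a geometric series. It is therefore smooth, positive and homogeneous of degree $3$, and $H_p\Theta=q$ on the hypersurface. Extend it to a positive symbol on $T^*M$, homogeneous for large $\xi$.

Let $W=\Op(e^{-\nu\Theta})$, and let $B\in\Psi^0$ have principal symbol $k^{-2}(H_p\Theta-q)$. Fix $r\in(1,\frac32)$. The bounds \eqref{eq:exp} hold for $\Theta$ in the classes $S_{1,0}$, so
\[
E:=P_\nu W-WP=E_1B+E_2,\qquad E_1\in h^r\Psi^{r-1},\quad E_2\in h^r\Psi^{r-2}.
\]
The function $\omega\mapsto BR_0(\omega)f$ is bounded in $H^s$ for all $s<\frac12$, and it is Lipschitz in $H^{-2}$ by \eqref{eq:r1}. By interpolation it is H\"older continuous in $H^{r-1}$. By \eqref{eq:w},
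\[
Bw_0(t)=\frac1{2\pi i}\int e^{-it\omega}\chi(\omega)\,\frac{BR_0(\omega)f-BR_0(0)f}{\omega}\,d\omega+H_\chi(t)Bu .
\]
Hence $Bw_0(t)$ is bounded in $H^{r-1}$. Also $w_0(t)$ is bounded in $H^{r-2}$ by Theorem \ref{thm:1}. Therefore
\[
(i\p_t-P_\nu)(w_\nu-Ww_0)=H_\chi(1-W)f+Ew_0=O(h^r)\quad\text{in }L^2 .
\]
At $t=0$, $w_\nu-Ww_0=O(\nu)$ by \eqref{eq:short}. So $\|w_\nu(t)-Ww_0(t)\|\le Ch^{r-1-\varepsilon}$ for $t\le h^{-1-\varepsilon}$.

For $t\ge h^{-1-\varepsilon}$, Theorem \ref{thm:1} gives $\|e_\nu(t)\|=O(h^\infty)$. It also gives $\|We_0(t)\|\le Ch^{-N}t^{1/2-N}$ for all $N\ge1$, which is $O(h^\infty)$ as well. So the previous bound holds for all $t\ge0$. Taking $r$ close to $\frac32$, we obtain
\[
\sup_{t\ge0}\|w_\nu(t)-Ww_0(t)\|\le C_\varepsilon\nu^{1/6-\varepsilon}.
\]
Finally, $b_\nu-Wb_0$ is $O(1)$ in $L^2$. For spectrally localized $f$ it is $O(\nu)$, by \eqref{eq:b} and the boundedness of $b_0$ in $H^3$.\qed

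\subsection{Proof of part (2)}
On a component of $\Lambda^+$, fix a trajectory $z_0$. The trajectories in this component are $z_y(s)=e^yz_0(e^{-y}s)$, with $y\in\rr/Y\mathbb Z$, where $e^Y>1$ is the expansion factor of the cycle. In the coordinates $(y,s)$ we have $H_p=\p_s$, and dilation by $h$ acts by $(y,s)\mapsto(y+\log h,hs)$.

Write the principal symbol of $u\in I^0(M;\Lambda^+)$ as $v(y,s)|dy\,ds|^{1/2}$. Here $v$ is a symbol of order $0$ with values in the Maslov bundle. Since $Pu$ is smooth, \cite[Theorem 25.2.4]{H} gives the transport equation
\begin{equation}\label{eq:transport}
(-i\p_s+p_{\rm sub})v=0
\end{equation}
modulo $O(s^{-2})$. The subprincipal symbol $p_{\rm sub}$ is real. Hence $|v|^2=\mu(y)+O(s^{-1})$ for a continuous function $\mu\ge0$, and we let $d\mu=\mu(y)\,dy$.

Microlocally, in suitable coordinates, the Fourier transform of $u$ is an oscillating exponential times a symbol \cite[Proposition 25.1.3]{H}. Normalize $v$ to absorb the powers of $2\pi$. Plancherel's theorem then gives, for real $\alpha\in C^\infty(T^*M)$ that is Schwartz in $\xi$,
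\begin{equation}\label{eq:lag}
\ell_h\big(\alpha(x,h\xi)\big)=h\int_{\Lambda^+}\alpha(x,h\xi)\,\mu(y)\,dy\,ds+o(1).
\end{equation}

By \eqref{eq:V} and \eqref{eq:I}, $h\tau(x,\xi/h)$ and $h^3\theta(x,\xi/h)$ converge locally uniformly to continuous homogeneous functions $\tau_\infty$ and $\theta_\infty$. These extend $\tau_0$ and $\theta_0$. For $t=\sigma/h$, the function $(\zeta_te^{-\nu\theta})^2(x,\xi/h)$ is bounded by $e^{-c|\xi|^3}$. It converges to $\one_{\tau_\infty\le\sigma}e^{-2\theta_\infty}$, locally uniformly off $\{\tau_\infty=\sigma\}$. For small $h$ it therefore lies between two fixed functions $\alpha_\pm$ as in \eqref{eq:lag}, with $\int_{\Lambda^+}(\alpha_+-\alpha_-)\,dy\,ds$ as small as we wish.

Since $\mu$ is bounded, Theorem \ref{thm:2}, \eqref{eq:pos} and \eqref{eq:lag} give the formula in (2). The same argument applied to $G(h\tau)$, compared with \eqref{eq:flux}, gives $\int d\mu=\fm$.\qed

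\subsection{Proof of part (3)}
By (2), each component of $\Lambda^+$ contributes to $h\|u_{\nu,\infty}\|^2$ the periodic function
\begin{equation}\label{eq:per}
\int_{\rr/Y\mathbb Z}\Xi(y+\log h)\,\mu(y)\,dy,\qquad\Xi(y)=\int_0^\infty e^{-2\theta_0(y,s)}\,ds .
\end{equation}
Use $r=\theta_0^{1/3}$ as a coordinate in place of $s$. By homogeneity, $ds=j(\log r-y)\,dr$ with $j$ smooth and $Y$-periodic. Thus $\Xi(y)=\int_0^\infty e^{-2r^3}j(\log r-y)\,dr$. The Fourier coefficients of $\Xi$ are those of $j(-\,\cdot)$ multiplied by numbers of the form $\int_0^\infty e^{-2r^3}r^{i\kappa}dr$ with $\kappa$ real. These are nonzero, because the Gamma function has no zeros. So $\Xi$ is constant if and only if $j$ is, that is, if and only if $q/s^2$ is constant. This proves the ``if'' part.

Conversely, suppose that on some component $\Xi$ has a nonzero Fourier coefficient of index $l\ne0$. On symbols homogeneous of complex degree $d$, the operator $s(-i\p_s+p_{\rm sub})$ reduces to a first order ordinary differential operator on the cycle. Its monodromy is $e^{\pm dY}$ times a fixed number of modulus one. So it is invertible when $\Re d\ne0$, and for a suitable imaginary $d$ equation \eqref{eq:transport} has a homogeneous solution $v_0$ with $|v_0|=1$. Then $e^{2\pi ily/Y}v_0$ is another such solution.

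For each of these two solutions, all lower order transport equations can be solved, since they involve degrees with negative real part. By asymptotic summation we obtain $u'\in I^0(M;\Lambda^+)$ with $Pu'\in C^\infty(M)$, whose principal symbol is $(1+e^{2\pi ily/Y})v_0$ on this component and zero on the others. Put $f=-Pu'$. By \eqref{eq:uniq}, $u_{0,\infty}=u'$, so $\mu(y)=2+2\cos(2\pi ly/Y)$. Then \eqref{eq:per} is not constant, and $h\|u_{\nu,\infty}\|^2$ has no limit.\qed

\section{Forcing at an embedded eigenvalue}\label{s:6}

We prove Theorem \ref{thm:4}. Let $g$ vary in the finite dimensional space spanned by $(1-\Pi)f$ and $(1-\Pi)Q\Ker P$. Let $U[g]$ solve \eqref{eq:ivp} with forcing $g$. Let $\widetilde w[g]=-\widetilde P_\nu^{-1}g+\widetilde e[g]$ denote the terms of Section \ref{s:3} for the operator $\widetilde P$. All of these are linear in $g$.

\textbf{1.} We claim that
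\begin{equation}\label{eq:U}
\|U[g](t)-\widetilde w[g](t)\|\le C\|g\|,\qquad t\ge0 .
\end{equation}
Apply $\Pi$ to the equation $(i\p_t-\widetilde P_\nu)\widetilde w=H_\chi g$. Since $\Pi g=0$, we get $(i\p_t-1)\Pi\widetilde w=-i\nu\Pi Q\widetilde w$. The right side is $O(\nu)\|g\|$ on $\rr$, because $\widetilde w$ is bounded in $H^{-3}$ and $\Pi$ is smoothing. The Fourier transform of $\Pi\widetilde w$ is supported in $[-\delta,\delta]$, where $\omega-1\ne0$. So $\Pi\widetilde w$ is the convolution of the right side with a fixed Schwartz function, and $\Pi\widetilde w=O(\nu)\|g\|$. For $t>0$,
\[
(i\p_t-P_\nu)(\widetilde w-U[g])=(H_\chi-1)g+\Pi\widetilde w .
\]
Now \eqref{eq:U} follows from Duhamel's formula, since $\|\widetilde w(0)\|\le C\|g\|$, $H_\chi-1\in L^1(\rr_+)$ and $\|e^{-itP_\nu}\|\le e^{-c\nu t}$.

\textbf{2.} By the definition of $\phi_\nu$, the function $v=u_\nu-\phi_\nu$ vanishes at $t=0$ and solves
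\[
(i\p_t-P_\nu)v=(1-\Pi)(f-i\nu Q\phi_\nu(t))=F(\nu t),
\]
where
\[
F(\sigma)=(1-\Pi)\big(f-QQ_0^{-1}(1-e^{-\sigma Q_0})\Pi f\big).
\]
Note that $F'$ decays exponentially, because $Q_0>0$. By superposition,
\[
v(t)=U[F(0)](t)+\nu\int_0^tU[F'(\nu s)](t-s)\,ds .
\]
By \eqref{eq:U}, replacing $U$ by $\widetilde w$ costs $O(1)$ in $L^2$. Theorem \ref{thm:1}(2) gives $\int_0^\infty\|\widetilde e[g](s)\|\,ds\le C\nu^{-1/2}\|g\|$, so the contribution of $\widetilde e$ to the integral term is $O(\nu^{1/2})$. Hence
\[
v(t)=-\widetilde P_\nu^{-1}F(\nu t)+\widetilde e[F(0)](t)+O(1).
\]
Since $\widetilde u_\nu(t)=-\widetilde P_\nu^{-1}F(0)+\widetilde e[F(0)](t)+O(1)$, this is the assertion of the theorem.\qed

\appendix
\section{Pseudo-differential calculus}\label{app}

We fix a quantization $\Op$ with $\Op(1)=1$. Homogeneous symbols are modified near the zero section before they are quantized. All constants below depend on finitely many seminorms.

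The microlocal sharp G\aa rding inequality \cite[Appendix E]{DZbook} reads as follows. Let $A\in\Psi^{2s}$ and $B,B'\in\Psi^0$. Suppose that $\Re\sigma_{\rm pr}(A)\ge0$ outside the elliptic set of $B$, and that $B'$ is elliptic on $\wf'(A)$. Then
\begin{equation}\label{eq:gard}
\Re\bra Au,u\ket\ge-C\big(\|Bu\|_s^2+\|B'u\|_{s-1/2}^2+\|u\|_{-N}^2\big).
\end{equation}

Let $\Psi_*^d$ be the class of operators with symbols in $S_*^d$. They map $H^s$ to $H^{s-d}$, and each term in the symbolic expansions gains $\frac34$ of an order \cite[Chapter XVIII]{H}. Thus, for real $\alpha\in S_*^d$ and $\alpha'\in S_*^{d'}$,
\begin{gather*}
\Op(\alpha)\Op(\alpha')-\Op(\alpha\alpha')\in\Psi_*^{d+d'-3/4},\qquad\Op(\alpha)^*-\Op(\alpha)\in\Psi_*^{d-3/4},\\
i[P,\Op(\alpha)]-\Op(H_p\alpha)\in\Psi_*^{d-3/2}.
\end{gather*}
If $\alpha\ge0$, then $\Re\bra\Op(\alpha)u,u\ket\ge-C\|u\|^2_{d/2-3/8}$; see \cite[Theorem 18.6.7]{H}.

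\end{document}
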